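\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
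\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The zeta function of $\SL_3(\Z)$]{Character degrees of $\GL_3$ over local rings and the representation zeta function of $\SL_3(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mfo$ be a compact discrete valuation ring with maximal ideal $\mfp$ and residue field of order $q$ and characteristic $p$. We determine the character degrees of $\GL_3(\mfo/\mfp^r)$, with multiplicities, for all $\mfo$ and $r$. They depend only on $q$ and $r$. This proves Onn's conjecture for $\GL_3$, which was known for $p>3$.

We obtain the same information for $\SL_3(\mfo/\mfp^r)$ when $p\neq3$ or $\mfo=\Z_3$. In particular, we find the two missing Euler factors, at $2$ and at $3$, of the representation zeta function of $\SL_3(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mfo$ be a compact discrete valuation ring, with maximal ideal $\mfp$ and residue field $k=\F_q$ of characteristic $p$, and put $\mfo_r=\mfo/\mfp^r$. The \emph{representation zeta function} of a group $\Gamma$ is $\zeta_\Gamma(s)=\sum_\pi(\dim\pi)^{-s}$. Here $\pi$ runs over the finite dimensional irreducible complex representations, taken to be continuous if $\Gamma$ is profinite. The basic arithmetic example is $\SL_3(\Z)$. Since its congruence kernel is trivial \cite{BMS}, a result of Larsen and Lubotzky \cite[Proposition~1.3]{LL} gives
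\begin{equation}\label{eq:Euler}
\zeta_{\SL_3(\Z)}(s)=\Big(\sum_{a,b\geq1}\Big(\frac{ab(a+b)}{2}\Big)^{-s}\Big)\prod_p\zeta_{\SL_3(\Z_p)}(s).
\end{equation}
Computing this function amounts to finding the character degrees of all the groups $\SL_3(\Z/n\Z)$. For $\SL_2(\Z/n\Z)$ the degrees have been known since the work of Nobs and Wolfart \cite{NW}. A related problem is Onn's conjecture \cite[Conjecture~1.3]{Onn}, which predicts in particular that the zeta function of $\GL_n(\mfo_r)$ depends only on $n$, $q$ and $r$. It was proved for $n=2$ in \cite{Onn}, and for $r=2$ by Singla \cite{Singla}.

Avni, Klopsch, Onn and Voll \cite{AKOV} computed the zeta functions of $\GL_3(\mfo_r)$ and $\SL_3(\mfo_r)$ by the orbit method, assuming that $p$ is large compared with $r$ or with the ramification index of $\mfo$. This gives the factors in \eqref{eq:Euler} for $p\geq7$. Onn, Prasad and Singla \cite{OPS} then showed that the same formulae hold whenever $p>3$. The primes $2$ and $3$ remained open. For these primes the known results include the regular representations of $\GL_3(\mfo_r)$, constructed by Stasinski and Stevens \cite{SS} (and in \cite{KOS} for odd $p$), the zeta functions of certain principal congruence subgroups \cite{AKOV12}, and some machine computations of class numbers \cite{Ronen}. The analytic theory of \eqref{eq:Euler}, developed in \cite{AKOV} and by Blomer and Voll \cite{BV}, treats the two exceptional factors without determining them.

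In this paper we show that the formula of \cite{AKOV} for $\GL_3(\mfo_r)$ holds for every $\mfo$, so that Onn's conjecture is true for $\GL_3$. We then restrict to $\SL_3$. For $p=2$ the answer is again the uniform one, in contrast to what happens for $\SL_2$ \cite{HassainSingla}. For $\mfo=\Z_3$ it is not. In certain families exactly one representation in nine splits into three pieces, and this produces a correction term. All the factors in \eqref{eq:Euler} are thereby determined. We do not treat $\SL_3$ over the other rings of residue characteristic $3$.

The main work concerns the representations attached to the minimal nilpotent orbit. We sort these by the depth to which they agree with a matrix of rank one. This invariant has a counterpart in the classification of similarity classes in \cite{APOV,AKOV}, and a reduction to the centraliser of such a matrix appears, for $p>3$, in \cite{OPS}. We then induce from explicit linear characters, using neither a logarithm nor a division by $2$. The device of enlarging a congruence subgroup along a flag preserved by the stabiliser is used for regular orbits in \cite{SS}. Counting representations up to twist, as we do for $\SL_3$, is done for $\SL_2$ in \cite{HasaStasinski}.

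\subsection*{Organisation of the paper}
Section~\ref{sec:Chars} contains three general lemmas on stabilisers and twists. In Section~\ref{sec:Regular} we count the representations with regular or semisimple orbit. The minimal nilpotent orbit is treated in Section~\ref{sec:Construction}, which ends with the result for $\GL_3$, Theorem~\ref{thm:GL}. In Section~\ref{sec:SL} we pass to $\SL_3$ and prove Theorem~\ref{thm:SL}. The two new Euler factors are written out in Corollary~\ref{cor:Z}. Section~\ref{sec:Remarks} records some checks and consequences.

\subsection*{Notation and conventions}
Fix a generator $\varpi$ of $\mfp$. Put $\mfg=\M_3(\mfo)$, $G=\GL_3(\mfo)$, $K^i=1+\varpi^i\mfg$ and $G_r=G/K^r$, and let $Z$ be the centre of $G$. A bar denotes the image modulo $\varpi$, and $E_{ij}$ are the matrix units. We write $[x,y]=xy-yx$ and $(g,h)=ghg^{-1}h^{-1}$. Throughout,
\[
\Phi=q^2+q+1,\qquad\omega=(q^2-1)\Phi,\qquad X=q^{1-2s},\qquad Y=q^{2-3s}.
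\]

Unless stated otherwise, $r\geq2$ is fixed, $l=\lceil r/2\rceil$ and $l'=\lfloor r/2\rfloor$. Lattices and orders in $\mfg$ contain $\varpi^r\mfg$, and representations are trivial on $K^r$, so that we are always dealing with finite groups. We write $\Irr(\Gamma\mid\lambda)$ for the set of irreducible representations of $\Gamma$ containing a character $\lambda$ of a subgroup. The \emph{mass} of a subset of $\Irr(G_r)$ is the sum of the squares of the dimensions, divided by $|G_r|$.

\section{Characters and twists}\label{sec:Chars}

Let $\psi$ be an additive character of the fraction field of $\mfo$, trivial on $\mfo$ but not on $\varpi^{-1}\mfo$. For $\beta\in\mfg$ put
\[
\psi_\beta(1+x)=\psi(\varpi^{-r}\tr\beta x).
\]
For $i\geq l$ this identifies $\mfg/\varpi^{r-i}\mfg$ with the group of characters of $K^i/K^r$. The restriction of $\pi\in\Irr(G_r)$ to $K^{r-1}$ thus determines a similarity class in $\bar\mfg$, the \emph{orbit} of $\pi$. An orbit is scalar, or regular (i.e., cyclic), or the class of $\diag(\delta,\delta,\delta')$ with $\delta\neq\delta'$, or the class of $\delta+E_{13}$.

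We regard a character $\chi$ of $\mfo_r^\times$ as a character of $G$ via the determinant. We call $\chi\otimes\pi$ a \emph{twist} of $\pi$, and say that $\chi$ \emph{fixes} $\pi$ if $\chi\otimes\pi\cong\pi$. If $2\leq m\leq r$ and $\chi(1+\varpi^{m-1}u)=\psi(\kappa u/\varpi)$ for $u\in\mfo$, then
\begin{equation}\label{eq:twist}
\chi=\psi_{\varpi^{r-m}\kappa}\quad\text{on }K^{m-1}.
\end{equation}

We use Clifford theory freely \cite[Chapter~6]{Isaacs}. In particular, if $\Omega$ is a $\Gamma$-stable set of linear characters of a normal subgroup $N$ of $\Gamma$, then the squares of the dimensions of the irreducible representations above $\Omega$ add up to $|\Omega|\,[\Gamma:N]$. So when these dimensions are all equal, proportions of representations can be read off from proportions in $\Omega$. We also note that, for an order $\mfB\subseteq\mfg$,
\begin{equation}\label{eq:index}
[G:\mfB^\times]=[\mfg:\mfB]\,[\bar G:\bar\mfB^\times]/[\bar\mfg:\bar\mfB].
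\end{equation}

Given $\beta$, put $\langle x,y\rangle=\tr\beta[x,y]$, and for a lattice $\Lambda$ put $\Lambda^\sharp=\{x\in\mfg\mid\langle x,\Lambda\rangle\subseteq\mfp^r\}$. The radical of this form is the centraliser of $\beta$.

\begin{lem}\label{lem:form}
\begin{enumerate}
\item Let $\mfn\subseteq\varpi\mfg$ be a two-sided ideal of an order $\mfB$, with $\tr(\beta\mfn^2)\subseteq\mfp^r$. Then $\psi_\beta$ is a character of $1+\mfn$, and its stabiliser in $\mfB^\times$ is $\mfB^\times\cap\mfn^\sharp$.
\item If $\Lambda\subseteq\Lambda^\sharp$ and $[\mfg:\Lambda]^2\leq[\mfg:\mfg^\sharp]$, then equality holds in both relations.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $gxg^{-1}-x=[g,xg^{-1}]$. For (ii), the pairing $\psi(\varpi^{-r}\langle\ ,\ \rangle)$ is perfect on $\mfg/\mfg^\sharp$, so
\[
[\mfg:\Lambda^\sharp]=[\Lambda+\mfg^\sharp:\mfg^\sharp]\geq[\mfg:\mfg^\sharp]/[\mfg:\Lambda]\geq[\mfg:\Lambda]\geq[\mfg:\Lambda^\sharp].\qedhere
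\]
\end{proof}

For a character $\lambda$ of a normal subgroup, write $\lambda^g(n)=\lambda(gng^{-1})$.

\begin{lem}\label{lem:fixed}
Let $N$ be a normal subgroup of a finite group $\Gamma$, and $\lambda$ a linear character of $N$ whose stabiliser $H$ is the product of $N$ and an abelian subgroup. Then $\Irr(\Gamma\mid\lambda)$ consists of the $[H:N]$ distinct representations $\Ind_H^\Gamma\theta$, where $\theta$ extends $\lambda$.

Let $\chi$ be a linear character of $\Gamma$. If $\lambda\chi|_N$ is not conjugate to $\lambda$, then $\chi$ fixes none of these representations. If $\lambda\chi|_N=\lambda^g$, put $H_g=\{h\in H\mid(g,h)\in N\}$. Then the proportion of them fixed by $\chi$ is $[H:H_g]^{-1}$ if
\begin{equation}\label{eq:obstruction}
\lambda((g,h))=\chi(h)\quad\text{for all }h\in H_g,
\end{equation}
and is zero otherwise.
\end{lem}
\begin{proof}
Write $H=CN$ with $C$ abelian. Any extension of $\lambda|_{C\cap N}$ to $C$ combines with $\lambda$ to give an extension $\theta_0$ to $H$. The first two assertions are now Clifford theory.

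Suppose that $\lambda\chi|_N=\lambda^g$. Then $g$ normalises $H$, and $\Ind\theta$ is fixed if and only if $\theta^g=\theta\chi$. Writing $\theta=\theta_0\mu$ with $\mu\in\Irr(H/N)$, this becomes $\mu^g\mu^{-1}=\chi\theta_0(\theta_0^g)^{-1}$. The map $\mu\mapsto\mu^g\mu^{-1}$ is dual to the endomorphism $h\mapsto(g,h)$ of $H/N$. Hence its image consists of the characters trivial on $H_g$, and its kernel has order $[H_g:N]$.
\end{proof}

Both sides of \eqref{eq:obstruction} are characters of $H_g$ and they agree on $N$, so the condition can be tested on generators of $H_g/N$. If $\chi$ is trivial on $N$, we may take $g=1$, and the condition says that $\chi$ is trivial on $H$.

For $r\geq1$ put
\[
\xi_r(s)=|\mfo_r^\times|^{-1}\sum_{\pi\in\Irr(G_r)}(\dim\pi)^{-s},
\]
and let $\varepsilon_r(s)$ be the part of this sum coming from those $\pi$ which are fixed by some $\chi\neq1$. The representations with scalar orbit are obtained from $\Irr(G_{r-1})$ by twisting with $q$ characters, so they contribute $\xi_{r-1}$ to $\xi_r$ and $\varepsilon_{r-1}$ to $\varepsilon_r$. It therefore suffices to treat the non-scalar orbits.

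\begin{lem}\label{lem:restriction}
Suppose that $p\neq3$ or $\mfo=\Z_3$. Then $\zeta_{\SL_3(\mfo_r)}=\xi_r+(3^{2+s}-1)\varepsilon_r$.
\end{lem}
\begin{proof}
If $\chi$ fixes $\pi$, then $\chi^3=1$, as we see from the central character. By hypothesis there are at most three such $\chi$, so the number $f$ of characters fixing $\pi$ is $1$ or $3$. The endomorphism algebra of $\pi|_{\SL_3}$ has dimension $f$, so the restriction is a sum of $f$ distinct conjugate irreducible representations. Two representations have a common constituent on $\SL_3$ if and only if they are twists of each other. Thus the $|\mfo_r^\times|/f$ twists of $\pi$ together account for $f^{1+s}(\dim\pi)^{-s}$.
\end{proof}

\section{Regular and semisimple orbits}\label{sec:Regular}

We need the following result for $\GL_n$ with $n=2,3$, with the obvious change of notation. For even $r$ it is due to Shintani \cite{Shintani} and Hill \cite{Hill95}. For odd $r$ it is contained in \cite[Theorem~4.10, Corollary~5.1 and its proof]{SS}.

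\begin{thm}\label{thm:regular}
Let $\beta\in\M_n(\mfo)$ have regular reduction, and put $A=\mfo[\beta]$. The stabiliser of $\psi_\beta|_{K^l}$ is $A^\times K^{l'}$. Every $\eta\in\Irr(A^\times K^{l'}\mid\psi_\beta)$ has dimension $q^{n(n-1)(l-l')/2}$ and is irreducible on $K^{l'}$.
\end{thm}

By inducing, and adding up squares of dimensions, we find that there are $|\bar A^\times|q^{n(r-2)}$ representations with orbit $\bar\beta$, all of dimension $[\GL_n(k):\bar A^\times]q^{n(n-1)(r-2)/2}$.

For $n=3$ there are five types of algebra $\bar A$. In the table below, $D_i=[\bar G:\bar A^\times]$, and $q(q-1)a_i$ is $|\bar A^\times|$ times the number of monic cubics of type $i$. The last column will be used later.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
i&\bar A&D_i&a_i&c_i\\\hline
1&k^3&q^3(q+1)\Phi&\frac16(q-1)^3(q-2)&\frac12(q-1)^4\\
2&k\times\F_{q^2}&q^3(q-1)\Phi&\frac12q(q-1)^2(q+1)&\frac12(q-1)^3(q+1)\\
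3&\F_{q^3}&q^3(q-1)^2(q+1)&\frac13(q+1)(q^3-1)&0\\
4&k\times k[T]/(T^2)&q^2\omega&q(q-1)^2&2q(q-1)^2\\
5&k[T]/(T^3)&q(q-1)\omega&q^2&q(q+1)
\end{array}
\]
The regular orbits therefore contribute
\begin{equation}\label{eq:reg}
Y^{r-2}\sum_ia_iD_i^{-s}
\end{equation}
to $\xi_r$. For $n=2$ every non-scalar orbit is regular. The same count, together with the character degrees of $\GL_2(k)$, gives for $j\geq1$
\begin{equation}\label{eq:GL2}
|\mfo_j^\times|^{-1}\zeta_{\GL_2(\mfo_j)}=Q+Q'\sum_{m=2}^jq^{(m-2)(1-s)},
\end{equation}
where
\begin{align*}
Q&=1+q^{-s}+\tfrac{q-2}2(q+1)^{-s}+\tfrac q2(q-1)^{-s},\\
Q'&=\tfrac{(q-1)^2}2(q^2+q)^{-s}+\tfrac{q^2-1}2(q^2-q)^{-s}+q(q^2-1)^{-s}.
\end{align*}

The next lemma is a case of Hill's Jordan decomposition \cite[Theorem~2.13]{Hill93}. We include a proof because we need its behaviour under twisting.

\begin{lem}\label{lem:semisimple}
The orbits of the matrices $\diag(\delta,\delta,\delta')$, $\delta\neq\delta'$, contribute
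\[
(q-1)^2(q^2\Phi)^{-s}Q\,X^{r-2}+\big(c_1D_1^{-s}+c_2D_2^{-s}+q(q-1)^2D_4^{-s}\big)\sum_{m=2}^{r-1}X^{r-m}Y^{m-2}
\]
to $\xi_r$, and nothing to $\varepsilon_r$.
\end{lem}
\begin{proof}
Let $\bar\beta=\diag(\delta,\delta,\delta')$. Use blocks of sizes $2$ and $1$, and let $\mfB$ be the order of matrices with upper right block divisible by $\varpi^{l'}$ and lower left block divisible by $\varpi^l$. Taking diagonal blocks is a homomorphism from $\mfB^\times$ onto $M_r=\GL_2(\mfo_r)\times\mfo_r^\times$. Let $\rho,\rho'$ be irreducible representations of $M_r$, inflated to $\mfB^\times$, on which $K^{r-1}$ acts by $\psi_\beta$. Such representations are the twists of $\Irr(M_{r-1})$ by one fixed linear character of $M_r$.

Suppose that $g\in G$ intertwines $\rho$ and $\rho'$. On restricting to $K^l$, we see that $g$ conjugates one block diagonal lift of $\bar\beta$ to another, modulo $\varpi^{l'}$. As $\delta\neq\delta'$, it is block diagonal modulo $\varpi^{l'}$. If $r$ is even, this means that $g\in\mfB^\times$. If $r$ is odd, we may assume that $g=1+\varpi^{l'}y$ with $y$ in the lower left block. For $x$ in the upper right block, $1+\varpi^{l'}x$ acts trivially, whereas its conjugate by $g$ acts by the scalar $\psi(\varpi^{-1}\tr\beta[y,x])$. Since $\tr\bar\beta[\bar y,\bar x]=(\delta'-\delta)\tr\bar y\bar x$, we get $\bar y=0$, and again $g\in\mfB^\times$.

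By Mackey's formula, the representations $\Ind_{\mfB^\times}^G\rho$ are irreducible and distinct. By \eqref{eq:index}, the index of $\mfB^\times$ is $q^2\Phi\,q^{2(r-2)}$. So their mass is $q^2\Phi\,q^{-9}$, which is that of the whole orbit. There are $q(q-1)$ orbits, and the formula follows from \eqref{eq:GL2}.

Finally, a character $\chi\neq1$ either changes the orbit, or is trivial on $K^{r-1}$ and changes the $\mfo_r^\times$-component of $\rho$.
\end{proof}

\section{Construction of the representations with minimal nilpotent orbit}\label{sec:Construction}

We now consider the orbits $\delta+E_{13}$, each of which has $\omega$ elements. The plan is as follows. Up to twist, a representation with such an orbit contains the character of a rank one matrix $\beta_\tau$ on the last $\nu$ steps of a filtration, and we take $\nu$ maximal. If $\nu=r-1$, the representation comes from a group of order $q^3(q-1)$. Otherwise it contains $\psi_\beta$, where $\beta=\beta_\tau+\varpi^\nu\gamma$ has a commutative centraliser $A$. We then find a subgroup $N$ such that the stabiliser of $\psi_\beta|_N$ is $A^\times N$, and apply Lemma~\ref{lem:fixed}.

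Let $e_1$ be the first basis vector of $\mfo^3$. For $\tau\in\mfp$ let $\varphi$ be the row vector $(\tau,0,1)$, and put
\begin{gather*}
\beta_\tau=e_1\varphi=\tau E_{11}+E_{13},\qquad\psi_\tau=\psi_{\beta_\tau},\\
\mfa=\{x\in\mfg\mid xe_1=0,\ \varphi x=0\},\qquad\mfz=\mfo\oplus\mfa,\qquad
\mfq=\{x\in\varpi^{l'}\mfg\mid xe_1\in\varpi^l\mfo^3\}.
\end{gather*}
The space $\bar\mfa$ has basis $E_{22},E_{12},E_{23},E_{13}$. The module $\mfg$ is the direct sum of $\mfa$, the first column and $\mfo E_{32}+\mfo E_{33}$, so $[\mfg:\mfa+\mfq]=q^{3l+2l'}$. An element $x$ commutes with $\beta_\tau$ modulo $\varpi^i$ if and only if $xe_1\equiv ce_1$ and $\varphi x\equiv c\varphi$ for some $c\in\mfo$, that is, if and only if $x\in\mfz+\varpi^i\mfg$. Thus the form attached to $\beta_\tau$ has radical $\mfz$ and is unimodular on $\mfg/\mfz$.

The lattice $\mfq$ is a left ideal of $\mfg$, and $\mfa+\mfq$ is a two-sided ideal of the order $\mfz+\mfq$. For $x,y\in\mfa+\mfq$ we have
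\begin{equation}\label{eq:mult}
\tr(\beta_\tau xy)=(\varphi x)(ye_1)\in\mfp^{l'+l}=\mfp^r.
\end{equation}
Hence $\psi_\tau$ is a character of the group $S=G\cap(1+\mfa+\mfq)$. For $m\geq1$ write $S^m=S\cap K^m=1+\mfl_m$.

Let $1\leq\nu\leq r-1$, and put
\[
m=r-\nu,\qquad\nu'=\min(\nu,l'),\qquad\mfB=\mfz+\mfq+\varpi^\nu\mfg,\qquad\Gamma=\mfB^\times.
\]
If $\nu\leq l'$, then $S^m=K^m$ and $\mfB=\mfz+\varpi^\nu\mfg$. If $\nu\geq l$, then $\mfl_m=\varpi^m\mfa+\mfq$ and $\mfB=\mfz+\mfq$. Let $\Pi(\nu,\tau)$ be the set of $\pi\in\Irr(G_r)$ which contain $\psi_\tau|_{S^m}$.

\begin{lem}\label{lem:Clifford}
The group $\Gamma$ normalises $S^m$ and stabilises $\psi_\tau|_{S^m}$, and induction is a bijection from $\Irr(\Gamma\mid\psi_\tau|_{S^m})$ to $\Pi(\nu,\tau)$. The mass of $\Pi(\nu,\tau)$ is $\omega q^{-4-4\nu-\nu'}$.
\end{lem}
\begin{proof}
If $\nu\leq l'$, then $\Gamma$ is the stabiliser of $\psi_\tau|_{K^m}$ in $G$, and the first sentence is Clifford theory. Here $[G:\Gamma]=\omega q^{4(\nu-1)}$ and $[S^m:K^r]=q^{9\nu}$.

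Let $\nu\geq l$. The stabiliser of $\psi_\tau|_{K^l}$ is the unit group of $\mfz+\varpi^{l'}\mfg$, and $\mfq$ is an ideal in this order. By \eqref{eq:mult}, the lattice $\mfB=\mfz+\mfq$ satisfies $\mfB\subseteq\mfB^\sharp$. Its index is $q^{2r}$, while $[\mfg:\mfg^\sharp]=q^{4r}$, so Lemma~\ref{lem:form} gives $\mfq^\sharp=\mfB^\sharp=\mfB$. Applying Clifford theory twice, we see that induction is a bijection from $\Irr(\Gamma\mid\psi_\tau|_{1+\mfq})$ to $\Irr(G\mid\psi_\tau|_{1+\mfq})$. Its inverse is given by taking the $\psi_\tau$-eigenspace of $1+\mfq$. Since $\Gamma=ZS$ and $1+\mfq\subseteq S^m$, the first sentence follows. Here $[G:\Gamma]=\omega q^{2r-4}$ and $[S^m:K^r]=q^{4\nu+3l'+2l}$.

In both cases the mass is $[G:\Gamma]/[S^m:K^r]$.
\end{proof}

Suppose that $m\geq2$, and put $L=1+\varpi^{m-1}\mfa+\mfl_m$. Since $\varpi^{\nu'+m-1}\mfg\subseteq\mfl_m$, the lattice defining $L$ is an ideal of $\mfB$. Since $\mfa$ lies in the radical of the form, $\Gamma$ stabilises $\psi_\tau|_L$. The irreducible representations of $L$ above $\psi_\tau|_{S^m}$ are the $q^4$ characters $\psi_\beta$ with
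\begin{equation}\label{eq:beta}
\beta=\beta_\tau+\varpi^\nu\gamma,\qquad\gamma\in\mfg.
\end{equation}
They correspond to the functionals $x\mapsto\tr\bar\gamma x$ on $\bar\mfa$. We describe such a functional by its values on $E_{22},E_{12},E_{23},E_{13}$, namely
\[
(w,y_1,y_2,z)=(\bar\gamma_{22},\bar\gamma_{21},\bar\gamma_{32},\bar\gamma_{31}).
\]
The group $\Gamma$ acts on the functionals through conjugation by $\bar\mfz^\times$. This group is generated by the scalars and the elements $1+vE_{12}$, $1+vE_{23}$ and $\diag(1,v,1)$, which send $(w,y_1,y_2,z)$ to
\begin{equation}\label{eq:action}
(w+vy_1,y_1,y_2+vz,z),\quad(w-vy_2,y_1-vz,y_2,z),\quad(w,v^{-1}y_1,vy_2,z),
\end{equation}
respectively. Call the functional \emph{generic} if $(y_1,y_2,z)\neq0$, that is, if it is not a multiple of the trace. Let $\Pi^\circ(\nu,\tau)\subseteq\Pi(\nu,\tau)$ consist of the representations above generic functionals. For $m=1$ put $\Pi^\circ(\nu,\tau)=\Pi(\nu,\tau)$.

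\begin{lem}\label{lem:conjugate}
Let $\bar\beta=E_{13}$, and let $y\in\mfg$ satisfy $\tr(\bar y\bar\mfa)=0$. Then $\beta+\varpi^\nu y$ is $K^\nu$-conjugate to $\beta+\varpi^\nu\tr(y)E_{11}$ modulo $\varpi^{\nu+1}$.
\end{lem}
\begin{proof}
The element $\bar y-\tr(\bar y)E_{11}$ annihilates $\bar\mfz$, so it lies in $[\bar\mfg,E_{13}]$.
\end{proof}

Choose a set $\cT_\nu$ of representatives for $\mfp/\mfp^{\nu'}$ depending only on $\nu'$, with $\cT_1=\{0\}$. By \eqref{eq:twist}, the set $\Pi^\circ(\nu,\tau)$ is stable under twisting by characters of $\mfo_m^\times$.

\begin{lem}\label{lem:partition}
The set of representations with orbit of the form $\delta+E_{13}$ is the disjoint union of the sets $\chi\otimes\Pi^\circ(\nu,\tau)$, where $1\leq\nu\leq r-1$, $\tau\in\cT_\nu$, and $\chi$ runs over the $q^\nu$ cosets of $\Irr(\mfo_m^\times)$ in $\Irr(\mfo_r^\times)$.
\end{lem}
\begin{proof}
We first show that these sets cover. Each representation in question has a twist in $\Pi(1,0)$. Suppose that $\pi\in\Pi(\nu,\tau)\setminus\Pi^\circ(\nu,\tau)$. After a twist, $\pi$ contains $\psi_\tau|_L$, by \eqref{eq:twist}. We claim that then $\pi\in\Pi(\nu+1,\tau')$ for some $\tau'\in\cT_{\nu+1}$.

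If $\nu\geq l$, this is clear, because $L=S^{m-1}$. Let $\nu<l$. Then $S^m=K^m$, and $S^{m-1}$ is $K^{m-1}$ if $\nu<l'$ and $1+\mfq$ if $\nu=l'$. In either case $\pi$ contains a character $\psi_{\beta_\tau+\varpi^\nu y}$ of $S^{m-1}$ with $\tr(\bar y\bar\mfa)=0$. As $K^\nu$ normalises $S^{m-1}$, Lemma~\ref{lem:conjugate} allows us to take $y=cE_{11}$. If $\nu<l'$, choose $\tau'\equiv\tau+\varpi^\nu c\pmod{\mfp^{\nu+1}}$. If $\nu=l'$, then $\psi_{\varpi^\nu cE_{11}}$ is trivial on $1+\mfq$, and $\tau'=\tau$ will do. This proves the claim, so the sets cover.

By Lemma~\ref{lem:Clifford}, the masses of the sets $\chi\otimes\Pi(\nu,\tau)$, for fixed $\nu$, add up to $\omega q^{-5-3\nu}$. The proportion of generic functionals is $1-q^{-3}$. So the masses of all the sets in the statement add up to
\[
\omega q^{-5}\Big((1-q^{-3})\sum_{\nu=1}^{r-2}q^{-3\nu}+q^{-3(r-1)}\Big)=\omega q^{-8}.
\]
This is the mass of the $q$ orbits $\delta+E_{13}$, so the union is disjoint.
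\end{proof}

\begin{lem}\label{lem:m=1}
The sets with $m=1$ contribute
\[
\omega^{-s}\big((q-1)+(q+1)(q-1)^{-s}+(q-1)^2q^{-s}\big)X^{r-2}
\]
to $\xi_r$. They contribute $(q+1)((q-1)\omega)^{-s}X^{r-2}$ to $\varepsilon_r$ if $q\equiv1\pmod3$, and nothing otherwise.
\end{lem}
\begin{proof}
Here $\Gamma=ZS$ and $Z\cap S=1+\mfp^l$. So $\Irr(\Gamma\mid\psi_\tau|_{S^1})$ consists of the distinct representations $\theta\otimes\rho$, where $\theta$ is one of the $(q-1)q^{l-1}$ extensions of $\psi_\tau$ from $S$ to $\Gamma$, and $\rho\in\Irr(S/S^1)$.

The group $S/S^1$ is the semidirect product of the upper unitriangular group and the torus $\{\diag(1,v,1)\}$. The torus centralises the centre of the unitriangular group, and acts freely on its $q^2-1$ non-trivial linear characters. Thus $S/S^1$ has $q-1$ linear characters trivial on the unitriangular group, $q+1$ representations induced from that group, and $(q-1)^2$ extensions of its representations of dimension $q$. There are $q^{r-1}$ choices of $\chi$ and $q^{l'-1}$ choices of $\tau$, and $[G:\Gamma]=\omega q^{2r-4}$. This gives the first formula.

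By Lemma~\ref{lem:partition}, a character fixing one of these representations is a character of $k^\times$. It has order dividing $3$, and so it acts by twisting $\rho$. If it is non-trivial, it fixes precisely the $q+1$ induced representations.
\end{proof}

For the rest of the construction we assume that $m\geq2$, and that $\beta$ is as in \eqref{eq:beta} with generic functional. Let $\mfu$ be the preimage in $\mfa$ of
\[
\bar\mfu=\begin{cases}kE_{13}+kE_{23}&\text{if }(y_2,z)\neq0,\\kE_{12}+kE_{13}&\text{otherwise.}\end{cases}
\]
By \eqref{eq:action}, this choice depends only on the $\Gamma$-orbit of the functional. Both subspaces are ideals of $\bar\mfz$ of square zero. Put
\[
\mfi=\begin{cases}\varpi^{m/2}\mfa&\text{if $m$ is even},\\\varpi^{(m-1)/2}\mfu&\text{if $m$ is odd},\end{cases}
\qquad\mfn=\mfi+\mfq,\qquad N=1+\mfn.
\]
Then $\mfi$ is an ideal of $\mfz$, with $\mfi^2\subseteq\varpi^m\mfa$ and $[\mfa:\mfi]=q^{2m}$. We will use the inequalities
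\begin{equation}\label{eq:ineq}
\lceil m/2\rceil\leq\min(l',m-1),\qquad\nu'+\lfloor m/2\rfloor\geq l.
\end{equation}

\begin{lem}\label{lem:N}
The group $N$ is normal in $\Gamma$ and contains $L$. Its irreducible representations above $\psi_\tau|_{S^m}$ are the characters $\psi_{\beta'}$ with $\beta'\in\beta_\tau+\varpi^\nu\mfg$.
\end{lem}
\begin{proof}
The lattice $\mfn$ is a $\mfz$-bimodule, and \eqref{eq:ineq} shows that $\varpi^{\nu'}(\mfg\mfn+\mfn\mfg)\subseteq\varpi^l\mfg\subseteq\mfn$. So $\mfn$ is an ideal of $\mfB$. The first inequality in \eqref{eq:ineq} gives $L\subseteq N$ and $\mfn^2\subseteq\varpi^m\mfg$. Together with \eqref{eq:mult}, this shows that each $\psi_{\beta'}$ is a character of $N$. Since $\mfn\cap\varpi^m\mfg=\mfl_m$, these characters extend $\psi_\tau|_{S^m}$, and there are $[N:S^m]$ of them.
\end{proof}

Let $A$ be the centraliser of $\beta$ in $\mfg$. Then $A\subseteq\mfz+\varpi^\nu\mfg\subseteq\mfB$. The last two rows of $\beta$ are divisible by $\varpi^\nu$, so $\alpha=\varpi^{-\nu}\adj(\beta)$ lies in $A$. Computing cofactors, we find
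\begin{equation}\label{eq:alpha}
\bar\alpha=y_2E_{12}-wE_{13}-zE_{22}+y_1E_{23}.
\end{equation}
In particular $1,\bar\beta,\bar\alpha$ are linearly independent, and $\bar\alpha\notin\bar\mfu$.

\begin{lem}\label{lem:stabiliser}
The ring $A$ is commutative, with basis $1,\beta,\alpha$. The stabiliser of $\psi_\beta|_N$ in $\Gamma$ is $H=A^\times N$, and
\[
[G:H]=q^{2\nu+3(m-2)}\cdot\begin{cases}D_4&\text{if }z\neq0,\\D_5&\text{if }z=0.\end{cases}
\]
\end{lem}
\begin{proof}
Consider the Gram matrix of the form attached to $\beta$, for a basis of $\mfg$ extending one of $\mfz$. Its block on the complement of $\mfz$ is unimodular. Since $\langle\mfz,\mfg\rangle\subseteq\mfp^\nu$, the Schur complement of this block is congruent, modulo $\varpi^{2\nu}$, to the matrix of $\varpi^\nu\tr\gamma[x,y]$ on $\mfz$. The alternating form $\tr\bar\gamma[x,y]$ on $\bar\mfz$ is non-zero, because
\[
[E_{12},E_{22}]=E_{12},\qquad[E_{22},E_{23}]=E_{23},\qquad[E_{12},E_{23}]=E_{13}.
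\]
On the other hand, the radical $A$ has rank at least three. Hence the elementary divisors are $1,1,1,1,\varpi^\nu,\varpi^\nu,0,0,0$. It follows that $[\mfg:\mfg^\sharp]=q^{4r+2m}$, and that $1,\beta,\alpha$ is a basis of $A$. In particular $A$ is commutative.

The lattice $\Lambda=A+\mfn$ satisfies $\Lambda\subseteq\Lambda^\sharp$, and $[\mfg:\mfn]=q^{3l+2l'+2m}$. Let $A_0$ be the set of $x\in A$ with $x_{11}=0$. Then $A=\mfo\oplus A_0$ and $A\cap\mfn=\mfp^l\oplus(A_0\cap\mfn)$. Moreover $A_0\cap\mfn\subseteq\varpi^{\lfloor m/2\rfloor}A_0$. For odd $m$ this inclusion is strict, since the reduction of $\varpi^{-\lfloor m/2\rfloor}\mfn$ is then $\bar\mfu$, and $\bar\alpha\in\bar A_0\setminus\bar\mfu$. Therefore $[A:A\cap\mfn]\geq q^{l+m}$, and $[\mfg:\Lambda]\leq q^{2r+m}$.

By Lemma~\ref{lem:form}, we have $\mfn^\sharp=\Lambda^\sharp=\Lambda$ and $[\mfg:\Lambda]=q^{2r+m}$, and the stabiliser is $\Lambda^\times=A^\times N$. By \eqref{eq:alpha}, the order of $\bar A^\times$ is $q(q-1)^2$ if $z\neq0$, and $q^2(q-1)$ if $z=0$. The index now follows from \eqref{eq:index}.
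\end{proof}

By Lemmas~\ref{lem:fixed}, \ref{lem:Clifford}, \ref{lem:N} and \ref{lem:stabiliser}, every member of $\Pi^\circ(\nu,\tau)$ is induced from a linear character of one of the groups $H$, and so has dimension $[G:H]$. The generic functionals with $z\neq0$ and with $z=0$ make up proportions $(q-1)q^{-1}$ and $(q^2-1)q^{-3}$ of all functionals. Multiply these by the mass $\omega q^{-5-3\nu}$ and by $|G_r|=\omega(q-1)^2q^{9r-6}$, and divide by $[G:H]^2$ and by $|\mfo_r^\times|$. We find that the sets with a given $m\geq2$ contribute
\begin{equation}\label{eq:generic}
\big(q(q-1)^2D_4^{-s}+q(q+1)D_5^{-s}\big)X^{r-m}Y^{m-2}
\end{equation}
to $\xi_r$, the two terms coming from $z\neq0$ and $z=0$, respectively.

To state the result, put
\begin{gather*}
U_r=\sum_{i=0}^{r-2}X^i,\qquad V_r=\sum_{j=0}^{r-2}Y^j,\qquad W_r=\sum_{\substack{i\geq1,\ j\geq0\\i+j\leq r-2}}X^iY^j,\\
B=(q-1)^2(q^2\Phi)^{-s}Q+\omega^{-s}\big((q-1)+(q+1)(q-1)^{-s}+(q-1)^2q^{-s}\big).
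\end{gather*}
The character degrees of $\GL_3(k)$, found by Steinberg \cite{Steinberg}, give
\begin{align*}
\xi_1={}&1+(q^2+q)^{-s}+q^{-3s}+(q-2)\big(\Phi^{-s}+(q\Phi)^{-s}\big)+\tfrac{(q-2)(q-3)}6((q+1)\Phi)^{-s}\\
&+\tfrac{q(q-1)}2((q-1)\Phi)^{-s}+\tfrac{q(q+1)}3((q-1)^2(q+1))^{-s}.
\end{align*}

\begin{thm}\label{thm:GL}
For every compact discrete valuation ring $\mfo$ and every $r\geq1$, we have $\zeta_{\GL_3(\mfo_r)}=(q-1)q^{r-1}\xi_r$, where
\[
\xi_r=\xi_1+BU_r+V_r\sum_{i=1}^5a_iD_i^{-s}+W_r\sum_{i=1}^5c_iD_i^{-s}.
\]
In particular, the complex group algebra of $\GL_3(\mfo_r)$ depends, up to isomorphism, only on $q$ and $r$.
\end{thm}
\begin{proof}
The difference $\xi_r-\xi_{r-1}$ is the sum of \eqref{eq:reg}, the expressions in Lemmas~\ref{lem:semisimple} and \ref{lem:m=1}, and \eqref{eq:generic} for $2\leq m\leq r-1$. The formula follows by induction on $r$.
\end{proof}

\section{Restriction to $\SL_3$}\label{sec:SL}

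By Lemma~\ref{lem:restriction}, it remains to find $\varepsilon_r$. The case $p\neq3$ is short, and is dealt with in the proof of Theorem~\ref{thm:SL}. In the next three lemmas we assume that $\mfo=\Z_3$ and $\varpi=3$.

Let $\chi$ be one of the two characters of order $3$ of $\Z_3^\times$; they fix the same representations. The kernel of $\chi$ is $\pm(1+9\Z_3)$. As a character of $G$, it is trivial on $ZK^2$ and equals $\psi_{3^{r-2}\kappa}$ on $K^1$, with $\kappa=\pm1$. We write $\sigma_1,\sigma_2,\sigma_3$ for the elementary symmetric functions of the eigenvalues of $\beta$.

We will use the following observation twice. Let $A\subset\mfg$ be a commutative subalgebra with basis $1,x,y$, such that $1,\bar x,\bar y$ are linearly independent, $\bar x$ is nilpotent and $\bar y^2=0$. Then $\bar A^\times/k^\times$ has order $9$, and $A^\times$ is generated by $Z$, $1+3A$, $1+x$ and $1+y$. The trace vanishes on $\bar A$, so $\chi$ is trivial on $1+3A$. Hence
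\begin{equation}\label{eq:norm}
\chi|_{A^\times}=1\quad\Longleftrightarrow\quad\det(1+x)\equiv\det(1+y)\equiv1\pmod9.
\end{equation}

\begin{lem}\label{lem:twist-regular}
Among the representations with regular orbit, $\chi$ fixes the following.
\begin{enumerate}
\item For $r=2$: two of dimension $D_1=1404$ and four of dimension $D_3=432$.
\item For $r\geq3$: one ninth of those of type $5$, and no others.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A=\mfo[\beta]$. If $r=2$, we apply Lemma~\ref{lem:fixed} with $N=K^1$ and $H=A^\times N$. The matrix $\bar\beta+\kappa$ is conjugate to $\bar\beta$ if and only if its characteristic polynomial is $T^3-T-\delta$ with $\delta\in\F_3$. The conjugating element $g$ then acts on $\bar A$ by $T\mapsto T\pm1$, with fixed ring $\F_3$. So $H_g=ZN$, condition \eqref{eq:obstruction} holds, and $[H_g:N]=2$ representations are fixed. The type is $1$ for $\delta=0$ and $3$ for $\delta=\pm1$. This proves (i).

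Let $r\geq3$. Then $\chi$ is trivial on $K^l$, so $\Ind\eta$ is fixed if and only if $\eta$ is, in the notation of Theorem~\ref{thm:regular}. If $r\geq4$, then $\chi$ is trivial on $K^{l'}$, where $\eta$ is irreducible. Thus $\eta$ is fixed if and only if $\chi|_{A^\times}=1$. If $r=3$, then $\eta(1+3A)$ commutes with $\eta(K^1)$, so it consists of scalars, and $\eta$ can be fixed only if $\chi$ is trivial on $1+3A$. In types $1$ to $4$ the characteristic polynomial of $\bar\beta$ has a simple root, so the trace does not vanish on $\bar A$, and $\chi$ is non-trivial on $1+3A$. These types are therefore never fixed.

In type $5$ we may assume, after twisting and conjugating, that $\bar\beta$ is strictly upper triangular. Apply \eqref{eq:norm} with $x=\beta$ and $y=\beta^2$. We have $\det(1+\beta)=1+\sigma_1+\sigma_2+\sigma_3$ and $\det(1+\beta^2)\equiv1-2\sigma_2\pmod9$. So $\chi|_{A^\times}=1$ if and only if $\sigma_2\equiv\sigma_1+\sigma_3\equiv0\pmod9$. Since $\bar\beta$ is regular, the characteristic polynomials of its lifts are equidistributed modulo $9$. The condition thus holds for one ninth of the lifts, which proves (ii) for $r\geq4$.

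It remains to show that the same criterion applies in type $5$ when $r=3$. Let $\mfA$ be the order of matrices which are upper triangular modulo $3$. Put $N=1+3\mfA$ and $\Gamma=A^\times K^1\subseteq\mfA^\times$. The irreducible representations of $N$ above $\psi_\beta|_{K^2}$ are the characters attached to the lifts of $\bar\beta$. The lattice $A+3\mfA$ has index $3^9$ and $[\mfg:\mfg^\sharp]=3^{18}$. So, by Lemma~\ref{lem:form}, the stabiliser of $\lambda=\psi_\beta|_N$ in $\Gamma$ is $H=A^\times N$.

Identify $k^3$ with $\bar A=\F_3[T]/(T^3)$, on which $d/dT$ is well defined. Let $x\in\mfg$ lift $-\kappa\,d/dT$, and put $g=1+3x$. Then $g^{-1}\beta g\equiv\beta+3\kappa\pmod9$, so $\lambda^g=\lambda\chi$. For $h\in A^\times$ put $u=hxh^{-1}-x$. Then $\bar u\in\bar A$ and
\[
(g,h)\equiv1-3u+9(ux+u^2)\pmod{27}.
\]
In particular $H_g=H$. Now $\tr\beta u=0$ and $\tr\bar\beta\bar u^2=0$. Also $\tr\beta(x+u)^2=\tr\beta x^2$, which gives $2\tr\bar\beta\bar u\bar x=0$. Hence $\lambda((g,h))=1$. By Lemma~\ref{lem:fixed}, all the representations above $\lambda$ are fixed if $\chi|_{A^\times}=1$, and none are fixed otherwise.
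\end{proof}

We return to the notation of Section~\ref{sec:Construction}, with $m\geq2$, and put $\lambda=\psi_\beta|_N$. As $\chi$ is trivial on $S^m$, Lemma~\ref{lem:Clifford} allows us to work inside $\Gamma$. Put
\[
t=\sigma_1,\qquad u=3^{-\nu}\sigma_2=\tr\alpha,\qquad d=3^{-2\nu}\sigma_3.
\]
These are integral, with $\bar t=0$ and $\bar u=-z$. The elementary symmetric functions of the eigenvalues of $\alpha$ are $u$, $td$ and $3^\nu d^2$. So when $z=0$ we have
\begin{equation}\label{eq:dets}
\det(1+\beta)\equiv1+t\pmod9,\qquad\det(1+\alpha)=1+u+td+3^\nu d^2.
\end{equation}

\begin{lem}\label{lem:twist-deep}
Let $m\geq3$. In $\bigcup_{\tau\in\cT_\nu}\Pi^\circ(\nu,\tau)$, the character $\chi$ fixes no representation with $z\neq0$, and one ninth of those with $z=0$.
\end{lem}
\begin{proof}
We have $l'\geq2$ and $\tr\mfu\subseteq\mfp$, so $\tr\mfn\subseteq\mfp^2$, and $\chi$ is trivial on $N$. By Lemma~\ref{lem:fixed}, the representations above $\lambda$ are all fixed if $\chi|_{A^\times}=1$, and none are fixed otherwise. If $z\neq0$, then $\chi(1+3\alpha)\neq1$. If $z=0$, then \eqref{eq:norm} and \eqref{eq:dets} turn the condition into
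\[
t\equiv0,\qquad u+3^\nu d^2\equiv0\pmod9.
\]
By Lemma~\ref{lem:N}, it suffices to show that this holds with probability $1/9$ when $\tau\in\cT_\nu$ and $\gamma$ are chosen uniformly, subject to $(w,y_1,y_2,z)$ being given.

Adding $3v$ to $\gamma_{31}$ changes $u$ by $-3v$ modulo $9$, and leaves $t$ and $\bar d$ unchanged. So, given the first congruence, the second has probability $1/3$. Now $t=\tau+3^\nu\tr\gamma$. If $\nu\geq2$, then $\nu'\geq2$, and one third of the $\tau\in\cT_\nu$ are divisible by $9$. If $\nu=1$, then $\tau=0$ and $\bar\gamma_{11}$ is unconstrained. In both cases the first congruence has probability $1/3$.
\end{proof}

\begin{lem}\label{lem:twist-shallow}
The conclusion of Lemma~\ref{lem:twist-deep} also holds for $m=2$.
\end{lem}
\begin{proof}
Here $r\geq3$, $\nu=r-2$ and $\mfn=3\mfa+\mfq$. Twisting by $\chi$ replaces $w$ by $w+\kappa$. By \eqref{eq:action}, the quantity $wz-y_1y_2$ is $\Gamma$-invariant, so nothing with $z\neq0$ is fixed.

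Let $z=0$. By \eqref{eq:action}, there is $g_0\in1+\mfa$ such that $\lambda^{g_0}=\lambda\chi$ on $L$. We take $\bar g_0=1+vE_{12}$ if $y_1\neq0$, and $\bar g_0=1+vE_{23}$ otherwise, for a suitable $v\neq0$. If $r\geq4$, then $N=L$, and we put $g=g_0$. If $r=3$, then $N=1+\mfq$ and $\psi_{3E_{11}}$ is trivial on $N$, so Lemma~\ref{lem:conjugate} provides $g\in g_0K^1\subseteq\Gamma$ with $\lambda^g=\lambda\chi$ on $N$.

Since $3A\subseteq3\mfz+3^{r-1}\mfg\subseteq3\mfo+\mfn$, the group $H/ZN$ is isomorphic to $\bar A^\times/k^\times$ and has order $9$. By \eqref{eq:alpha}, $\bar g$ commutes with $\bar\beta$ but not with $\bar\alpha$. Hence, with $h=1+\beta$, the group $H_g$ is either $ZN$ or $ZN\langle h\rangle$. These have index $9$ and $3$ in $H$. Condition \eqref{eq:obstruction} holds on $ZN$, and
\[
(g,h)=1+\Delta h^{-1},\qquad\text{where }\Delta=g\beta g^{-1}-\beta.
\]

Suppose that $r\geq4$. As $g$ commutes with $\beta_\tau$, we have $\Delta=3^\nu(g\gamma g^{-1}-\gamma)$. Since $\nu\geq l$, it follows that $h\in H_g$, and
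\[
\lambda((g,h))=\psi\big(\tfrac19\tr(h^{-1}\beta(g\gamma g^{-1}-\gamma))\big)=1,
\]
because $h^{-1}\beta\equiv(1+\beta_\tau)^{-1}\beta_\tau$ commutes with $g$ modulo $9$. By \eqref{eq:dets}, condition \eqref{eq:obstruction} is equivalent to $\tau\equiv0\pmod9$. This holds for one third of the $\tau\in\cT_\nu$, and for each of these Lemma~\ref{lem:fixed} shows that one third of the representations above $\lambda$ are fixed.

Suppose that $r=3$. From $\lambda^{g^{-1}}=\lambda\chi^{-1}$ we get $\tr(y\mfq)\subseteq\mfp^3$, where $y=\Delta+3\kappa$. So the last two rows of $y$ are divisible by $9$. As $\tr y=9\kappa$, the entry $y_{11}$ is divisible by $9$ too. Since $\bar\Delta=0$ and $\bar he_1=e_1$, we obtain
\[
\Delta h^{-1}e_1\equiv\Delta e_1\equiv-3\kappa e_1\not\equiv0\pmod9.
\]
Thus $(g,h)\notin N$ and $H_g=ZN$. By Lemma~\ref{lem:fixed}, one ninth of the representations above $\lambda$ are fixed.
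\end{proof}

\begin{thm}\label{thm:SL}
Suppose that $p\neq3$ or $\mfo=\Z_3$, and let $r\geq2$. Then
\[
\zeta_{\SL_3(\mfo_r)}(s)=\xi_r(s)+(3^{2+s}-1)\varepsilon_r(s),
\]
where $\xi_r$ is given by Theorem~\ref{thm:GL} and $\varepsilon_r$ is as follows.
\begin{enumerate}
\item If $q\equiv2\pmod3$, then $\varepsilon_r=0$.
\item If $q\equiv1\pmod3$, then
\begin{align*}
\varepsilon_r={}&\tfrac13((q+1)\Phi)^{-s}+\tfrac23((q-1)^2(q+1))^{-s}\\
&+(q+1)((q-1)\omega)^{-s}U_r+D_5^{-s}\big(q^2V_r+q(q+1)W_r\big).
\end{align*}
\item If $\mfo=\Z_3$, then
\[
\varepsilon_r=\tfrac13\,1404^{-s}+\tfrac23\,432^{-s}+624^{-s}\big(V_r-1+\tfrac43W_r\big).
\]
\end{enumerate}
The zeta function of $\SL_3(\mfo)$ is obtained by replacing $U_r$, $V_r$ and $W_r$ by
\[
\frac1{1-X},\qquad\frac1{1-Y},\qquad\frac X{(1-X)(1-Y)}.
\]
\end{thm}
\begin{proof}
The first formula is Lemma~\ref{lem:restriction}. In case (i), $\mfo^\times$ has no character of order $3$.

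In case (ii), a character $\chi$ of order $3$ factors through $k^\times$. By \cite{Steinberg}, it fixes $(q-1)/3$ irreducible principal series representations and $2(q-1)/3$ cuspidal representations of $\GL_3(k)$, and no others. This gives the first line. Let $r\geq2$. By Theorem~\ref{thm:regular} and Lemma~\ref{lem:fixed}, a representation with regular orbit, or with $m\geq2$, is fixed if and only if $\det\bar A^\times$ consists of cubes. This happens exactly in type $5$, and for $z=0$, respectively. The second line now follows from \eqref{eq:reg}, \eqref{eq:generic} and Lemmas~\ref{lem:semisimple} and \ref{lem:m=1}.

In case (iii) we have $\varepsilon_1=0$, and the representations in Lemmas~\ref{lem:semisimple} and \ref{lem:m=1} contribute nothing. Lemma~\ref{lem:twist-regular} gives the first two terms, as $|\mfo_2^\times|=6$, together with $\frac19a_5D_5^{-s}(V_r-1)$. Lemmas~\ref{lem:twist-deep} and \ref{lem:twist-shallow} give $\frac19q(q+1)D_5^{-s}W_r$. Here $a_5=9$ and $D_5=624$.

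The last assertion follows on letting $r$ tend to infinity.
\end{proof}

\begin{cor}\label{cor:Z}
Every factor in the Euler product \eqref{eq:Euler} for $\zeta_{\SL_3(\Z)}$ over the primes is given by Theorem~\ref{thm:SL}. Writing $[n]$ for $n^{-s}$, the factors at $2$ and $3$ are
\begin{align*}
\zeta_{\SL_3(\Z_2)}(s)={}&1+2[3]+[6]+[7]+[8]+\frac{4[21]+2[28]+[42]+[56]}{1-2^{1-2s}}\\
&+\frac{7[24]+4[42]+3[56]+2[84]}{1-2^{2-3s}}+\frac{12[168]+3[224]+8[336]+[672]}{(1-2^{1-2s})(1-2^{2-3s})},\\[1ex]
\zeta_{\SL_3(\Z_3)}(s)={}&1+[12]+[13]+4[16]+3[26]+[27]+[39]\\
&+6[144]+34[432]+3[468]+9[624]+24[702]+12[936]+[1404]\\
&+\frac{2[104]+4[117]+4[208]+6[234]+4[312]+4[351]+2[468]}{1-3^{1-2s}}\\
&+[27]\,\frac{81[208]+312[432]+72[624]+216[702]+108[936]+12[1404]}{1-3^{2-3s}}\\
&+[9]\,\frac{36[208]+32[624]+48[702]+72[936]+24[1404]}{(1-3^{1-2s})(1-3^{2-3s})}.
\end{align*}
\end{cor}

\section{Concluding remarks}\label{sec:Remarks}

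By the Chinese remainder theorem, Theorem~\ref{thm:SL} and the character degrees of the groups $\SL_3(\F_p)$ determine the character degrees of $\SL_3(\Z/n\Z)$, with multiplicities, for every $n$. The theorem also shows that, for even $q$, the groups $\SL_3(\F_q[[T]])$ and $\SL_3(\mfo)$ have the same zeta function for every $\mfo$ with residue field $\F_q$. Its abscissa of convergence is $2/3$.

For $p>3$ our formulae agree with \cite[Corollary~D]{AKOV}. Putting $s=0$ in Theorem~\ref{thm:SL} shows that $\SL_3(\Z/4\Z)$, $\SL_3(\Z/9\Z)$ and $\SL_3(\Z/27\Z)$ have $30$, $127$ and $1218$ conjugacy classes, respectively. The last number is $1106+8\cdot14$, where the second summand is the correction term. It agrees with the value which Ronen \cite{Ronen} obtained by computer.

Ronen also found that $\SL_3(\F_3[T]/(T^3))$ has $1242$ classes, so for $p=3$ there is no formula depending on $q$ and $r$ alone. The construction in Section~\ref{sec:Construction} is valid for all rings of residue characteristic $3$. For rings other than $\Z_3$, however, the group of cubic characters of $\mfo^\times$ is not cyclic, and we have not determined which of its subgroups occur as stabilisers.

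\end{document}
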